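\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N^{\times}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\lz}{(\!(z)\!)}
\newcommand{\pz}{[\![z]\!]}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\KH}{KH}
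\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Finite Generation of Bass Nil Groups]{Finite Generation and Structure of Bass Nil Groups for Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bass Nil-groups $\NK_n(\bZ G)$ of a finite group $G$ are generated, in every degree, from finitely many elements by the Verschiebung homomorphisms and multiplication by the unit $-t$. More precisely, up to a finite error their $p$-typical parts are freely generated by a sequence of finite abelian groups. The same holds for all orders and all finite rings. The Verschiebung homomorphisms alone suffice for every $G$ if and only if $n\le 0$ or $n=2$. For an arbitrary ring, we identify the fibre of $K\to\KH$, with finite coefficients, as the homotopy orbits of $\NK$ under the Verschiebung.
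\end{abstract}

\maketitle

\section{Introduction}

This paper is about finiteness properties of the Bass Nil-groups
$$\NK_n(\bZ G)=\ker\bigl(K_n(\bZ G[t])\xrightarrow{\,t\mapsto 0\,}K_n(\bZ G)\bigr)$$
of a finite group $G$, for $n\in\bZ$. Two copies of this group split off $K_n(\bZ[G\times\bZ])$, with a finitely generated complement. A non-zero Nil-group is never finitely generated (Farrell \cite{Fa}, Weibel \cite{W1}), so one looks for operators which produce it from a finite set. The obvious candidates are the Verschiebung and Frobenius homomorphisms $V_m$ and $F_m$, given by induction and restriction along $t\mapsto t^m$. The $V_m$ define an action of the multiplicative monoid $\bN$ of positive integers, and $\bZ[\bN]$ is called the \emph{Verschiebung algebra}.

The groups $\NK_n(\bZ G)$ vanish for $n<0$ (see \cite{FJ}), and Connolly--da Silva \cite{CdS} proved that $\NK_0(\bZ G)$ is finitely generated over the Verschiebung algebra. Connolly and Grunewald asked whether this also holds for $\NK_1$. Using a calculation of Weibel \cite{W3}, Grunewald \cite{Gr} showed that it fails for $G=C_2\times C_2$, even if the $F_m$ are allowed. Hambleton \cite{Ha} proposed to study this failure in higher degrees. Two general results are known for all $n$. Hambleton--L\"uck \cite{HL} showed that $\NK_n(\bZ G)$ is generated from the Nil-groups of the $p$-subgroups of $G$. Recently Chinburg--Pappas--Taylor, with Morrow \cite{CPT}, showed that it has finite exponent. By \cite{LPW}, it is then abstractly a countable sum of copies of one finite group. Neither result gives finite generation over any ring of operators.

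We will show that just one operator is missing. For any ring $R$, multiplication by the class of the unit $-t$ in $K_*(R[t,t^{-1}])$ restricts to a map
$$d\colon \NK_{n}(R)\to\NK_{n+1}(R)$$
which satisfies $F_m\,d\,V_m=d$. Up to a term of order two, it is the differential used by Bloch \cite{Bl} and Stienstra \cite{St}.

\smallskip
To state the main result, fix a prime $p$ and write $V=V_p$ and $F=F_p$. The \emph{$p$-typical part} of the Nil-group is
$$M_n(R)=\{x\in\NK_n(R)_{(p)}\mid F_\ell\, x=0\text{ for all primes }\ell\ne p\}.$$
It is preserved by $V$, $F$ and $d$, and it determines the localization at $p$: the maps $V_j$ with $p\nmid j$ are injective on it, and
\begin{equation}\label{cartier}
\NK_n(R)_{(p)}=\bigoplus_{p\nmid j}V_j\,M_n(R).
\end{equation}
Call a ring $\Lambda$ \emph{admissible} if its additive group is finitely generated and $\Lambda\otimes\bQ$ is semisimple or zero. Integral group rings of finite groups, all other orders in semisimple $\bQ$-algebras, and all finite rings are admissible.

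\begin{thma}
Let $\Lambda$ be an admissible ring, and let $p$ be a prime. There are finite subgroups $A_n\subseteq M_n(\Lambda)$, $n\in\bZ$, such that the map
$$\Psi\colon\bigoplus_{s\ge0}\,(A_n\oplus A_{n-1})\to M_n(\Lambda),\qquad (a_s,b_s)_s\mapsto\sum_s\,(V^sa_s+dV^sb_s),$$
is injective with finite cokernel, for all $n\in\bZ$.
\end{thma}

The groups $A_n$ that we construct are determined up to isomorphism by $\Lambda$ and $p$, and we denote them by $A_n(\Lambda)$. Each of them appears twice, in consecutive degrees. Weibel's groups $\NK_0(\bZ[C_2\times C_2])\cong t\bF_2[t]$ and $\NK_1(\bZ[C_2\times C_2])\cong\Omega^1_{\bF_2[t]}$ are the two appearances of $A_0=\bZ/2$.

\begin{corb}
Let $\Lambda$ be admissible, for example $\Lambda=\bZ G$, and let $n\in\bZ$. There are finitely many elements $x_i\in\NK_n(\Lambda)$ and $y_j\in\NK_{n-1}(\Lambda)$ such that the elements
$$V_m(x_i)\quad\text{and}\quad dV_m(y_j),\qquad m\ge1,$$
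generate the abelian group $\NK_n(\Lambda)$.
\end{corb}

Connolly and da Silva allowed several variables in degree zero, and this extends to all degrees as well. For an element $v$ of a free abelian group $\Gamma$, let $\{v\}$ be multiplication by the unit $v$, and let $v_*$ be induced by the map $\bZ\to\Gamma$, $t\mapsto v$.

\begin{corollary}\label{several}
For each finite group $G$ there are finite sets $S_i\subset K_i(\bZ[G\times\bZ])$, $i\ge-1$, with the following property. For every finitely generated free abelian group $\Gamma$ and every $n$, the group $K_n(\bZ[G\times\Gamma])$ is generated by the elements $\{w_1\}\cdots\{w_{n-i}\}\,v_*(x)$, where $i\le n$, $x\in S_i$ and $v,w_1,\dots,w_{n-i}\in\Gamma$.
\end{corollary}

To compute the groups $A_n$ we use a second result, which holds for all rings. Let $\cF(R)$ be the homotopy fibre of the map $K(R)\to\KH(R)$ to Weibel's homotopy $K$-theory \cite{W2}, and let $\cF_n(R)=\pi_n\cF(R)$. Its definition involves polynomial rings in arbitrarily many variables. We recover it from one variable and the Verschiebung.

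\begin{thmc}
For every ring $R$, evaluation at $t=1$ induces a natural map
$$\NK(R)_{h\bN}\to\cF(R)$$
which is an equivalence with finite coefficients. If $\NK_*(R)$ is a torsion group, then this map is an equivalence, and for each prime $p$ there is a long exact sequence
$$\cdots\to M_n(R)\xrightarrow{\,1-V\,}M_n(R)\to\cF_n(R)_{(p)}\to M_{n-1}(R)\xrightarrow{\,1-V\,}\cdots .$$
\end{thmc}

This leads to a formula for $A_n(\Lambda)$ in terms of the $K$-theory of $\Lambda[C_\ell]$ for large primes $\ell$ (Theorem \ref{limit}). We use it to answer the question of Connolly and Grunewald in every degree.

\begin{thmd}
Consider the statement that $\NK_n(\bZ G)$ is finitely generated over the Verschiebung algebra, for a finite group $G$.
\begin{enumerate}
\item It holds if and only if $A_{n-1}(\bZ G)=0$ for every prime $p$.
\item It holds for all $G$ if and only if $n\le0$ or $n=2$.
\item If $G\neq1$, it fails for every odd $n>|G|$.
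\end{enumerate}
\end{thmd}

Adding the Frobenius homomorphisms does not change these answers. Since $A_{-1}(\bZ G)=A_1(\bZ G)=0$, Theorem A shows that Weibel's example is typical.

\begin{corollary}
For every finite group $G$ and every prime $p$, the map $d\colon M_0(\bZ G)\to M_1(\bZ G)$ has finite kernel and finite cokernel.
\end{corollary}

The algebra in Section \ref{three} is modelled on the coherent modules and dominoes of Illusie--Raynaud \cite{IR} in de Rham--Witt cohomology. The finiteness property of topological cyclic homology used in Section \ref{four} is due to Clausen--Mathew--Morrow \cite{CMM}. Grunewald--Klein--Macko \cite{GKM} used trace methods to determine $V_m$ and $F_m$ on the Nil-terms of $A(*)$ in a range of degrees. For commutative $\bQ$-algebras, $\NK$ and $\cF$ were related by Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW}. We do not obtain a closed formula for $A_n(\bZ G)$ for general $G$ and $n$, and we do not treat twisted Nil-groups.

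\section{Operators on Bass Nil-groups}\label{two}

Rings are associative with unit, and $K$ is non-connective $K$-theory. We write $R[t^{\pm}]=R[t,t^{-1}]$, and $C_m$ for the cyclic group of order $m$.

Let $\bS[\bZ]$ be the group ring of $\bZ=\langle t\rangle$ over the sphere spectrum, so that $\Perf(R[t^\pm])=\Perf(R)\otimes\Perf(\bS[\bZ])$. The map $t\mapsto t^m$ makes $\bS[\bZ]$ a free module of rank $m$ over itself. Extension and restriction of scalars are exact endofunctors $V_m$ and $F_m$ of $\Perf(\bS[\bZ])$, and a unit $w=\pm t^j$ is an automorphism of the identity functor.

Let $E$ be a localizing invariant, in the sense of \cite{LT1}, with values in a stable $\infty$-category. By additivity, $K_0$ and $K_1$ of the category of exact endofunctors act on $E(R[t^\pm])$. This gives operators $V_m$ and $F_m$ of degree zero and $\{w\}$ of degree one. On $K$-theory and Hochschild homology, $\{w\}$ is multiplication by the class of the unit $w$. We set $d=\{-t\}$. We may let $E$ take values in cyclotomic spectra, or in diagrams of spectra. Hence the maps and long exact sequences below commute with the operators. For $d$ this holds up to a sign, which will play no role.

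\begin{lemma}\label{relations}
We have $V_1=F_1=1$, $V_mV_k=V_{mk}$, $F_mF_k=F_{mk}$, and
$$F_mV_m=m,\qquad F_mV_k=V_kF_m\ \text{ if }(m,k)=1,\qquad F_m\,d\,V_m=d.$$
Moreover $V_md=m\,dV_m$ and $dF_m=m\,F_md$, if $m$ is odd or $2$ is inverted.
\end{lemma}

\begin{proof}
The relations without $d$ come from equivalences of functors. The functor $F_mV_m$ is the sum of $m$ copies of the identity, and $F_mdV_m$ is the class of its automorphism given by the matrix of $-t$ in the basis $1,t,\dots,t^{m-1}$. Over the base ring this matrix has determinant $(-1)^m(-1)^{m-1}t=-t$, and the determinant detects $K_1(\bS[\bZ])=K_1(\bZ[t^\pm])$. Finally, $V_m\{-t\}=\{-t^m\}V_m$ and $\{-t\}F_m=F_m\{-t^m\}$, where $\{-t^m\}=md+(m-1)\{-1\}$.
\end{proof}

The Bass--Heller--Swan formula reads
\begin{equation}\label{bhs}
K_n(R[t^\pm])=K_n(R)\oplus\{t\}K_{n-1}(R)\oplus\NK_n^+(R)\oplus\NK_n^-(R),
\end{equation}
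where the last two terms come from $R[t]$ and $R[t^{-1}]$. We identify $\NK_n(R)$ with $\NK^+_n(R)$. This summand is preserved by $V_m$ and $F_m$, and each of its elements is killed by $F_m$ for all large $m$ (see \cite[\S2]{HL}).

\begin{lemma}\label{stable}
The operator $d$ maps $\NK^\pm_n(R)$ into $\NK^\pm_{n+1}(R)$.
\end{lemma}

\begin{proof}
By symmetry we may take $x\in\NK^+_n(R)$. In the localization sequence for $\bZ[t]\to\bZ[t^\pm]$, the unit $-t$ has boundary $\pm[\bZ[t]/t]$. So in the sequence for $R[t]\to R[t^\pm]$, the boundary of $dx$ is, up to sign, the image of $x$ under the functor $Q\mapsto Q/tQ$. This image is zero. Hence $dx=c+y$ with $c\in K_{n+1}(R)$ and $y\in\NK^+_{n+1}(R)$. For all large odd $m$ we get $0=dF_mx=mF_m(c+y)=m^2c$. Thus $c=0$.
\end{proof}

Now fix $p$. If $N$ is a graded $\bZ_{(p)}$-module with operators as in Lemma \ref{relations}, we put
$$\tau N=N\Big/\sum_{\ell\ne p}V_\ell N ,$$
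where $\ell$ runs over primes. The operators $V=V_p$, $F=F_p$ and $d$ descend to $\tau N$. The functor $\tau$ is exact, because the subgroups $V_\ell N$ are the images of the commuting natural idempotents $\ell^{-1}V_\ell F_\ell$.

On $\NK_n(R)_{(p)}$ the product $e=\prod_{\ell\neq p}(1-\ell^{-1}V_\ell F_\ell)$ is finite on each element. It is a projection onto $M_n(R)$, and $eV_\ell=0$ for $\ell\ne p$. We have $x=\sum_{p\nmid j}j^{-1}V_j\,eF_jx$. For $y\in M_n(R)$ and $i,j$ prime to $p$, the element $eF_iV_jy$ is $jy$ if $i=j$, and zero otherwise. This is the usual Cartier decomposition \eqref{cartier}, and it identifies $M_*(R)$ with $\tau\NK_*(R)_{(p)}$. On the first two summands of \eqref{bhs}, $V_\ell$ acts as $1$ and as $\ell$. Therefore
\begin{equation}\label{twocopies}
\tau K_*(R[t^\pm])_{(p)}=M_*(R)\oplus M^-_*(R),
\end{equation}
where $M^-_*(R)$ is a second copy of $M_*(R)$. Both summands are preserved by $V$, $F$ and $d$.

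\section{Coherent modules}\label{three}

Consider abelian groups with two endomorphisms $V$ and $F$, which need not commute. The basic examples are:
\begin{itemize}
\item $U_0=\bF_p[V]$, with $F=0$;
\item $U_1=\bigoplus_{s\ge0}\bF_p\,e_s$, with $V=0$, $Fe_{s+1}=e_s$ and $Fe_0=0$;
\item the finite $p$-groups on which $F$ is nilpotent.
\end{itemize}
Let $\cC$ be the class of objects which have a finite filtration by invariant subgroups with basic quotients. A non-zero subobject of $U_0$ is isomorphic to $U_0$ and has finite index. A proper subobject of $U_1$ is finite, with quotient isomorphic to $U_1$. Hence $\cC$ is closed under subobjects, quotients and extensions. Every $N\in\cC$ is killed by a power of $p$, and $F$ is locally nilpotent on it.

Let $\cO$ be the localization of $\bZ[V]$ at the set of monic polynomials. We regard the Laurent series ring $\bZ\lz$ as an $\cO$-algebra by $V=z^{-1}$. For $N\in\cC$ we define
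$$\gamma N=\bZ\lz\otimes_{\bZ[V]}N,\qquad \lambda N=\{(y_s)_{s\ge0}\mid y_s\in N,\ Fy_{s+1}=y_s\}.$$
Let $z$ act on $\lambda N$ by applying $F$ to each coordinate. This is bijective, with inverse $(y_s)\mapsto(y_{s+1})$. Since $F$ is locally nilpotent, $\lambda N$ is a $\bZ\lz$-module.

Both functors are exact on $\cC$. For $\gamma$ this follows from flatness. For $\lambda$ it follows because $\varprojlim^1(N,F)=0$ for the basic objects, on which $F$ is nilpotent or surjective, and hence for all objects. The modules $\gamma U_0$ and $\lambda U_1$ are one-dimensional over $\bF_p\lz$, and the remaining values of $\gamma$ and $\lambda$ on basic objects are zero.

\begin{definition}
Let $M$ be a graded abelian group with operators $V$, $F$ of degree zero and $d$ of degree one, such that $FdV=d$. We call $M$ \emph{coherent} if, for all $n$, we have $M_n\in\cC$ and the $\bZ\lz$-linear map
$$\delta_n\colon\gamma M_n\to\lambda M_{n+1},\qquad 1\otimes x\mapsto(dV^sx)_{s\ge0},$$
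is bijective.
\end{definition}

For example, let $U$ consist of $U_0$ in degree zero and $U_1$ in degree one, with $d(V^s)=e_s$. Then $\delta_0$ is a non-zero map between one-dimensional spaces, so $U$ is coherent. The exactness of $\gamma$ and $\lambda$, together with the five lemma, gives the following.

\begin{lemma}\label{closure}
Coherent modules are closed under shifts and extensions. The kernel, image and cokernel of a map of coherent modules are coherent. In particular, if two of the three graded modules in a long exact sequence are coherent, then so is the third. \qed
\end{lemma}

\begin{proposition}\label{structure}
Let $M$ be coherent. There are finite subgroups $A_n\subseteq M_n$ for which $\cO\otimes_{\bZ}A_n\to\cO\otimes_{\bZ[V]}M_n$ is bijective, and which have the following properties.
\begin{enumerate}
\item The map $\Psi\colon\bigoplus_{s\ge0}(A_n\oplus A_{n-1})\to M_n$, defined as in Theorem~A, is injective with finite cokernel.
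\item $M_n$ is finitely generated over $\bZ[V]$ if and only if $A_{n-1}=0$.
\item For $f\ge1$ there is a map $(A_n)^f\to M_n/(1-V^f)M_n$. Its kernel and cokernel, and the kernel of $1-V^f$ on $M_n$, have finite orders bounded independently of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\cO/p^a$ is local artinian with maximal ideal $(p)$, and $\cO\otimes M_n$ has finite length. So it is a finite sum of modules $\cO/p^{a_i}$, with uniquely determined exponents. After multiplying generators of the summands by monic polynomials, we may represent them by elements $x_i\in M_n$ with $p^{a_i}x_i=0$. Let $A_n$ be the subgroup they generate. Monic polynomials act injectively on $A_n[V]=\bZ[V]\otimes A_n$, so this module maps isomorphically onto a submodule $P$ of $N=M_n$, with $\cO\otimes P=\cO\otimes N$. Choose a filtration $(N^i)$ of $N$ with basic quotients $\operatorname{gr}^iN$, and give all subgroups the induced filtration.

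Let $\pi\colon\lambda N\to N$ be the projection $(y_s)\mapsto y_0$. Write $TN$ for its kernel and $D$ for its image. The functor $T$ is left exact, and its values on basic objects are finitely generated over the noetherian ring $\bZ\pz$. The same therefore holds on all of $\cC$. Also, every element of $\lambda N$ is carried into $TN$ by a power of $z$. We use $\delta_{n-1}$ to identify $\lambda N$ with $A_{n-1}\lz$. For some $c$ we then have
$$z^{c}A_{n-1}\pz\subseteq TN\subseteq z^{-c}A_{n-1}\pz.$$
Hence $\pi\colon A_{n-1}[z^{-1}]\to D$ has finite kernel and cokernel. This map sends $z^{-s}b$ to $dV^sb$.

We claim that $P\cap D$ and $N/(P+D)$ are finite. The module $\operatorname{gr}^iP$ is finitely generated over $\bZ[V]$, and $\cO\otimes\operatorname{gr}^iP=\cO\otimes\operatorname{gr}^iN$. So it has finite index in $\operatorname{gr}^iN$ if $\operatorname{gr}^iN\cong U_0$, and it is finite otherwise. On the other hand, by exactness of $\lambda$, the group $(D\cap N^i)/\pi(\lambda N^i)$ is a quotient of the $\bZ\pz$-module $T(N/N^i)$. It is killed by a power of $p$, and $z$ is locally nilpotent on it, so it is finite. Thus $\operatorname{gr}^iD$ contains $\pi(\lambda\operatorname{gr}^iN)$ with finite index. It is therefore all of $\operatorname{gr}^iN$ if $\operatorname{gr}^iN\cong U_1$, and it is finite otherwise. In every case $\operatorname{gr}^iP\cap\operatorname{gr}^iD$ is finite and $\operatorname{gr}^iP+\operatorname{gr}^iD$ has finite index. This proves the claim.

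It follows that $\Psi$ has finite kernel and cokernel. In degree $n$ its kernel lies in the summands with $s<c_n$, for some $c_n$. Replacing each $A_n$ by $V^cA_n$, with $c=\max(c_n,c_{n+1})$, gives (i).

If $A_{n-1}=0$, then $P$ has finite index in $N$. If $A_{n-1}\ne0$, then $\lambda N\neq0$, so $N$ has a subquotient $U_1$, which is not finitely generated over the noetherian ring $\bZ[V]$. This proves (ii).

For (iii), note that $1-V^f$ is injective on $P$ with cokernel $(A_n)^f$. The $\bZ[V]$-module $N/P$ has a finite filtration whose quotients are finite or killed by $V$. So the kernel and cokernel of $1-V^f$ on $N/P$ have bounded orders, and the snake lemma finishes the proof.
\end{proof}

\section{The Proof of Theorem A}\label{four}

We use cyclotomic spectra and topological cyclic homology as in \cite{NS}, and the following published results. Here $Y^{\rm triv}$ denotes a spectrum $Y$ with the trivial cyclotomic structure.

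\begin{itemize}
\item[(a)] For a bounded below cyclotomic spectrum $X$ which is a module over $H\bF_p^{\rm triv}$, there is a functorial fibre sequence $\TC(X)\to X\to X_{hS^1}$. If a cyclotomic spectrum $X$ is $p$-complete and $n$-connective, then $\TC(X)$ is $(n-1)$-connective \cite[Prop.~2.12, Lemma 2.5]{CMM}.
\item[(b)] The fibre $K^{\rm inv}$ of the cyclotomic trace $K\to\TC$ does not change on dividing a ring by a nilpotent ideal, and it takes Milnor squares to pullback squares. This goes back to Dundas--Goodwillie--McCarthy and Geisser--Hesselholt; see \cite[Theorem B]{LT1}.
\item[(c)] Each relative $K$-group of a nilpotent ideal killed by a positive integer has finite exponent. So does each birelative $K$-group of a Milnor square $(R,R',R/I,R'/I)$ in which $R/I$ is killed by a positive integer \cite[Theorems C and D]{LT1}.
\end{itemize}

Call a spectrum $Y$ with the operators of Section \ref{two} \emph{coherent} if $\tau\pi_*(Y)_{(p)}$ is coherent. By Lemma \ref{closure}, this property passes from any two terms of a fibre sequence to the third. Since the condition on $\delta_n$ involves only two degrees, it also holds for a spectrum which agrees with coherent spectra below arbitrarily high degrees.

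Let $L=\THH(\bS[\bZ])$. The operators act on $L$ by maps of cyclotomic spectra, and $\THH(R[t^\pm])=\THH(R)\otimes L$, with the operators acting on the second factor.

\begin{lemma}\label{tc}
Let $X$ be a connective cyclotomic spectrum with finitely generated homotopy groups. Then $\TC(X\otimes L)/p^r$ is coherent for all $r\ge1$.
\end{lemma}

\begin{proof}
We start with $\pi_*(H\bF_p\otimes L)=\HH_*(\bF_p[t^\pm]/\bF_p)$. It has the basis $t^k$, $t^k\omega$ for $k\in\bZ$, where $\omega$ is the logarithmic differential of $t$. The operator $d$ is multiplication by $\omega$, while $V_m(t^k)=t^{mk}$ and $V_m(t^k\omega)=mt^{mk}\omega$. After applying $\tau$ we are left with the basis $V^s(t^{\pm1})$, $dV^s(t^{\pm1})$, $s\geq 0$. Here $FV=0$, $Vd=0$ and $FdV=d$. Moreover $F(t^{\pm1})=0$, since $t^{\pm1}$ has trace zero over $\bF_p[t^{\pm p}]$. Up to sign, $t^{\pm1}\omega$ is the image of $t^{\pm1}$ under Connes' operator, which commutes with the $S^1$-equivariant map $F$. Hence $F(t^{\pm1}\omega)=0$. This shows that
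$$\tau\pi_*(H\bF_p\otimes L)\cong U\oplus U,$$
so $H\bF_p\otimes L$ is coherent.

All the fibre sequences which follow are natural in $L$, and so they respect the operators. Let $Y$ be a connective spectrum whose homotopy groups are finite $p$-groups. Each Postnikov section of $Y$ is built from finitely many shifts of $H\bF_p$, so $Y\otimes L$ is coherent. If $S^1$ acts on $Y$, the skeleta of $BS^1$ filter $(Y\otimes L)_{hS^1}$ with quotients $\Sigma^{2i}Y\otimes L$, $i\ge0$. Hence this spectrum is coherent too. Taking $Y=H\bF_p\otimes X$, we conclude from (a) that $\TC(H\bF_p^{\rm triv}\otimes X\otimes L)$ is coherent.

By the Postnikov tower and the connectivity estimate in (a), it follows that $\TC(Y^{\rm triv}\otimes X\otimes L)$ is coherent for every $Y$ as above. The estimate applies because these tensor products have homotopy groups of finite $p$-power exponent, and so are $p$-complete. Now take $Y=\bS/p^r$.
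\end{proof}

For group rings, the first assertion of the next lemma is due to \cite{CPT}.

\begin{lemma}\label{modp}
If $\Lambda$ is admissible, then each group $\NK_n(\Lambda)$ has finite exponent, and $K(\Lambda[t^\pm])/p^r$ is coherent for all $r\geq 1$.
\end{lemma}

\begin{proof}
The homotopy groups of $\THH(\Lambda)$ are finitely generated, since those of all smash powers of $H\Lambda$ are. By Lemma \ref{tc}, the second assertion is therefore equivalent to the coherence of $K^{\rm inv}(\Lambda[t^\pm])/p^r$.

Both assertions hold if $\Lambda$ is regular, by \eqref{twocopies} and the exactness of $\tau$. A nilpotent ideal $J\subset\Lambda$ is finite, so by (b) and (c) both assertions pass from $\Lambda/J$ to $\Lambda$. This settles the case of finite rings, and allows us to assume that $\Lambda$ has no non-zero nilpotent ideal. Its torsion ideal is then a finite semisimple ring, and splits off as a direct factor. So we may assume that $\Lambda$ is an order.

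Choose a maximal order $\fM\supseteq\Lambda$ and an integer $m\ge1$ with $I=m\fM\subseteq\Lambda$. Then $(\Lambda,\fM,\Lambda/I,\fM/I)$ is a Milnor square in which $\fM$ is regular and the last two rings are finite. Apply (c) to its polynomial extension and (b) to its Laurent extension.
\end{proof}

\begin{theorem}\label{coherent}
If $\Lambda$ is admissible, then $M_*(\Lambda)$ is coherent.
\end{theorem}

\begin{proof}
Let $N=\tau K_*(\Lambda[t^\pm])_{(p)}$ and $N(r)=\tau\pi_*(K(\Lambda[t^\pm])/p^r)$. There are exact sequences
$$0\to N_i/p^r\to N(r)_i\to N_{i-1}[p^r]\to0,$$
and the reduction map $N(2r)\to N(r)$ induces multiplication by $p^r$ on the right-hand terms. Given $n$, we can choose $r$ so that $p^r$ kills $N_{n-1}$, $N_n$ and $N_{n+1}$, by \eqref{twocopies} and Lemma \ref{modp}. In degrees $n$ and $n+1$, the module $N$ then maps isomorphically onto the image of $N(2r)\to N(r)$. This image is coherent by Lemmas \ref{closure} and \ref{modp}. Hence $N$ is coherent, and so is its direct summand $M_*(\Lambda)$.
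\end{proof}

\begin{proof}[Proof of Theorem A and Corollary B]
Theorem A follows from Theorem \ref{coherent} and Proposition \ref{structure}(i). The isomorphism class of $A_n(\Lambda)$ is determined by $\cO\otimes A_n(\Lambda)\cong\cO\otimes_{\bZ[V]} M_n(\Lambda)$.

For the corollary, Lemma \ref{modp} shows that only finitely many primes $p$ contribute to $\NK_n(\Lambda)$. For each of them, take among the $x_i$ the elements of $A_n$ and representatives for the cokernel of $\Psi$, and take among the $y_j$ the elements of $A_{n-1}$. The result follows from \eqref{cartier} and the relation $V_k\,dV^s=k\,dV_{kp^s}$ for $p\nmid k$.
\end{proof}

\section{The Proof of Theorem C}\label{five}

We need the calculation of $K_*(R[\Gamma])$ for a finitely generated free abelian group $\Gamma$. It was deduced by Davis \cite{Da} from the Farrell--Jones conjecture for $\Gamma$, proved by Quinn \cite{Qu}. For a primitive element $v\in\Gamma$, choose a basis $v,w_1,\dots,w_k$ of $\Gamma$. Let $N_*(v)$ be the direct sum of one shifted copy of $\NK_*(R)$ for each set $\{i_1<\dots<i_j\}\subseteq\{1,\dots,k\}$, and map this copy to $K_*(R[\Gamma])$ by $x\mapsto\{w_{i_1}\}\cdots\{w_{i_j}\}v_*(x)$. Together with the assembly map, this gives an isomorphism
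\begin{equation}\label{rays}
H_*(B\Gamma;K(R))\oplus\bigoplus_{v\text{ primitive}}N_*(v)\xrightarrow{\ \cong\ }K_*(R[\Gamma]).
\end{equation}
By Lemma \ref{stable}, $N_*(v)$ is the smallest subgroup which contains $v_*\NK_*(R)$ and is closed under all $\{w\}$, $w\in\Gamma$. The first summand is generated in the same way by $K_*(R)$.

Write $N_sE(R)$ for the fibre of the map $E(R[s])\to E(R)$, $s\mapsto0$.

\begin{lemma}\label{twovar}
Let $\bN$ act on $N_sN_tK(R)$ through the variable $t$. Then
$$\pi_n\bigl(N_sN_tK(R)_{h\bN}\bigr)\cong\NK_n(R)\oplus(\NK_{n-1}(R)\otimes\bQ),$$
and the map to $N_sK_n(R)$ given by $t\mapsto1$ is the first projection.
\end{lemma}

\begin{proof}
Take $\Gamma=\langle s,t\rangle$ and $v=s^at^b$. Compare \eqref{rays} with the decomposition \eqref{bhs} for the ring $R[s^\pm]$. By Lemma \ref{stable}, $N_*(v)$ lies in $\NK^+_*(R[s^\pm])$ if $b>0$, and in $\NK^-_*(R[s^\pm])$ if $b<0$. The remaining summands of \eqref{rays} lie in the sum of the first two terms of \eqref{bhs}. Hence $\NK^+_*(R[s^\pm])$ is the sum of the $N_*(v)$ with $b>0$. The same holds with $s$ and $t$ interchanged, and so
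\begin{equation}\label{quadrant}
N_sN_tK_n(R)=\bigoplus_{a,b>0,\ (a,b)=1}N_n(s^at^b).
\end{equation}

Grade this module by the slope $b/a\in\bQ_{>0}$. Then $V_m$ multiplies the slope by $m$. The homology of $\bN$ with coefficients in a module does not change if we invert all the $V_m$ and take the homology of the group $\bQ_{>0}$. The localized module is graded by this group, so it is induced from its part of slope $1$. Hence the higher homology vanishes, and $H_0$ is the colimit of the groups $N_n(st^m)$, with $m$ ordered by divisibility.

The elements of $N_n(st^m)$ are uniquely of the form $(st^m)_*x+\{t\}(st^m)_*y$, with $x\in\NK_n(R)$ and $y\in\NK_{n-1}(R)$. In these coordinates the transition map $V_k$ is $(x,y)\mapsto(x,ky)$, and evaluation at $t=1$ is $(x,y)\mapsto x$. The lemma now follows from the homotopy orbit spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem C]
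The monoid $\bN$ acts on $R[t]$ by ring homomorphisms, and the evaluations at $0$ and $1$ are both invariant. So evaluation at $1$ gives a natural map $\NK(R)_{h\bN}\to K(R)$. Let $Q(R)$ be its cofibre.

Recall that $\KH(R)=|K(R[\Delta^\bullet])|$, where $R[\Delta^k]$ is a polynomial ring in $k$ variables. Since $\KH$ is homotopy invariant, $|\NK(R[\Delta^\bullet])|$ is contractible. Realization commutes with homotopy orbits, so $|Q(R[\Delta^\bullet])|\simeq\KH(R)$. Thus $K(R)\to\KH(R)$ factors through $Q(R)$, which defines the map in the theorem. Its cofibre is the fibre of $Q(R)\to|Q(R[\Delta^\bullet])|$.

By Lemma \ref{twovar} we have $\pi_nN_sQ(R)\cong\NK_{n-2}(R)\otimes\bQ$ for every ring $R$. Hence all the maps $Q(R)\to Q(R[\Delta^k])$ are equivalences with finite coefficients, and the first assertion follows. If $\NK_*(R)$ is torsion, then so is $\NK_*(R[\Delta^k])$ for all $k$, by \eqref{quadrant} and induction. In this case the maps are equivalences.

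Finally, by \eqref{cartier} the groups $H_i(\bN;\NK_n(R)_{(p)})$ are the cokernel ($i=0$) and the kernel ($i=1$) of $1-V$ on $M_n(R)$, and they vanish for $i\ge2$. The homotopy orbit spectral sequence gives the long exact sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{several}]
The groups $K_i(\bZ G)$ are finitely generated \cite{Ku}, \cite{Ba}, and $K_i(\bZ[G\times \bZ])=0$ for $i<-1$ \cite{FJ}. Let the sets $S_i$ consist of generators of the groups $K_i(\bZ G)$, the elements $x$ and $y$ given by Corollary B in the various degrees, and the elements $\{-1\}y$. Now use \eqref{rays} and the formulas $v_*V_m=(v^m)_*$ and $dV_my=\{t\}V_my+V_m\{-1\}y$.
\end{proof}

\section{The groups $A_n(\bZ G)$}\label{six}

Let $P$ be a $p$-subgroup of a finite group $G$, and let $g\in G$ be an element of order prime to $p$ which centralizes $P$. The homomorphism $P\times\bZ\to G\times\bZ$ with $t\mapsto gt$ induces the twisting map $\phi(P,g)\colon\NK_n(RP)\to\NK_n(RG)$ of Hambleton--L\"uck. Their theorem \cite[Theorem A]{HL} implies that, for any ring $R$, the group $\NK_n(RG)_{(p)}$ is generated by the images of the maps $V_k\,\phi(P,g)$ with $p\nmid k$.

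Induction from subgroups commutes with $V_m$ and $F_m$, and $t\mapsto gt$ is an automorphism of $P\times\langle g\rangle\times\bZ$. It follows that
\begin{equation}\label{twist}
\phi(P,g)V_m=V_m\,\phi(P,g^m),\qquad F_m\,\phi(P,g)=\phi(P,g^m)F_m .
\end{equation}

\begin{lemma}\label{hl}
The group $M_n(RG)$ is the sum of its subgroups $\phi(P,g)M_n(RP)$. For a prime $\ell\neq p$, the maps $\phi(1,g)$ give an isomorphism
$$\bigoplus_{g\in C_\ell}M_n(R)\xrightarrow{\ \cong\ }M_n(R[C_\ell]).$$
\end{lemma}

\begin{proof}
By \eqref{twist}, the twisting maps preserve $p$-typical parts. By the theorem just quoted, \eqref{cartier} and \eqref{twist}, the subgroups $V_k\,\phi(P,g)M_n(RP)$ with $p\nmid k$ generate $\NK_n(RG)_{(p)}$. The projection $e$ kills those with $k>1$, which proves the first assertion.

It remains to prove injectivity. The map $\phi(1,g)$ is induction from the subgroup $\langle gt\rangle$ of index $\ell$ in $C_\ell\times\bZ$. By the double coset formula, its composite with restriction to $\langle ht\rangle$ is multiplication by $\ell$ if $h=g$, and $V_\ell F_\ell$ if $h\ne g$. The latter vanishes on $M_n(R)$.
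\end{proof}

The next result determines $A_n(\Lambda)$ up to isomorphism.

\begin{theorem}\label{limit}
Let $\Lambda$ be admissible. For primes $\ell\ne p$ the groups $\cF_n(\Lambda[C_\ell])_{(p)}$ are finite, and for all $a\ge0$
$$\log|p^aA_n(\Lambda)|=\lim_{\ell\to\infty}\ \frac1\ell\,\log\bigl|p^a\cF_n(\Lambda[C_\ell])_{(p)}\bigr| .$$
\end{theorem}

\begin{proof}
Let $f$ be the order of $p$ modulo $\ell$. By \eqref{twist}, $V$ permutes the summands in Lemma \ref{hl}, with one fixed summand and $(\ell-1)/f$ orbits of length $f$. On the sum over such an orbit, $1-V$ has the same kernel and cokernel as $1-V^f$ has on $M_n(\Lambda)$.

The ring $\Lambda[C_\ell]$ is admissible, so the exact sequence of Theorem C applies to it. By Proposition \ref{structure}(iii) we get a map $A_n(\Lambda)^\ell\to\cF_n(\Lambda[C_\ell])_{(p)}$ whose kernel and cokernel have order at most $c^{1+(\ell-1)/f}$, with $c$ independent of $\ell$. Since $p^f>\ell$, the number $f$ tends to infinity with $\ell$, and the formula follows.
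\end{proof}

\begin{lemma}\label{maxorder}
Let $P$ be a finite $p$-group, let $\fM\supseteq\bZ P$ be a maximal order, and let $\ell\ne p$ be a prime. For $n\ge1$, the group $\cF_n(\bZ P[C_\ell])_{(p)}$ is the $p$-localization of $\pi_n$ of the fibre of $K(\bZ P[C_\ell])\to K(\fM[C_\ell])$. This fibre does not change if both rings are completed at $p$.
\end{lemma}

\begin{proof}
Since $\fM$ is regular, Lemma \ref{hl} and Theorem C give $\cF(\fM[C_\ell])_{(p)}=0$. So it is enough to show that the fibre of $\KH(\bZ P[C_\ell])\to\KH(\fM[C_\ell])$ has no $p$-local homotopy in positive degrees. Now $\KH$ satisfies excision and is invariant under nilpotent extensions \cite{W2}. We may therefore divide both rings by the common ideal $|P|\cdot\fM[C_\ell]$, and the $\KH$-groups of the quotients are the $K$-groups of finite semisimple $\bF_p$-algebras. After localizing at $p$, these are concentrated in degree zero.

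The two rings agree after inverting $p$. The last assertion follows from the localization sequences, since $K$-theory with supports in $p$ is unchanged by $p$-adic completion.
\end{proof}

\begin{theorem}\label{degreeone}
For every finite group $G$ and every prime $p$, we have $A_1(\bZ G)=0$.
\end{theorem}

\begin{proof}
First let $G=P$ be a $p$-group. There are infinitely many primes $\ell$ modulo which $p$ has even order $f$, for example the odd prime divisors of the numbers $p^{2^k}+1$. For such an $\ell$ we have $\bZ_p[C_\ell]=\bZ_p\times W^{(\ell-1)/f}$, where $W$ is the ring of integers in the unramified extension $E/\bQ_p$ of degree $f$. By Lemma \ref{maxorder}, the finite group $\cF_1(\bZ P[C_\ell])_{(p)}$ is the sum of a group independent of $\ell$ and of $(\ell-1)/f$ copies of a group $B$, which lies in an exact sequence
$$K_2(W\otimes\fM)_{(p)}\to B\to SK_1(WP)_{(p)}.$$
Here $SK_1(WP)$ is the kernel of $K_1(WP)\to K_1(EP)$. By Theorem \ref{limit}, it suffices to bound $|B|$ independently of $f$.

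By a theorem of Oliver \cite[Chap.~8]{Ol}, $SK_1(WP)$ is isomorphic to a quotient of $H_2(P;\bZ)$. The ring $W\otimes\fM$ is regular, because $W$ is unramified. So the localization sequence gives $K_2(W\otimes\fM)_{(p)}\cong K_2(EP)_{(p)}$. By Roquette's theorem \cite[Chap.~9]{Ol}, the simple factors of $\bQ P$ have Schur index at most two. Their centres lie in $\bQ(\zeta_{|P|})$, and so are totally ramified at $p$. Since $f$ is even, it follows that $EP$ is a product of at most $|P|$ matrix rings over local fields contained in $E(\zeta_{|P|})$. By Moore's theorem \cite[Appendix]{Mi}, $K_2$ of such a field is the sum of a divisible group and of its group of roots of unity, whose $p$-part has order at most $2|P|$. As $B$ is finite, we obtain $|B|\le(2|P|)^{|P|}\,|H_2(P;\bZ)|$. Thus $A_1(\bZ P)=0$.

Now let $G$ be arbitrary. Choose $h\ge1$ with $g^{p^h}=g$ for all $g\in G$ of order prime to $p$. By \eqref{twist}, all the maps $\phi(P,g)$ commute with $V^h$. By Proposition \ref{structure}(ii), each $M_2(\bZ P)$ is finitely generated over $\bZ[V]$, and hence over $\bZ[V^h]$. Lemma \ref{hl} shows that the same holds for $M_2(\bZ G)$. Therefore $A_1(\bZ G)=0$.
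\end{proof}

\section{Examples and the Proof of Theorem D}\label{seven}

Our first example rests on known calculations of relative $K$-groups.

\begin{example}\label{cyclic}
Let $\mathbf W_i$ denote the big Witt vectors of length $i$. We claim that
$$A_{2i}(\bZ C_p)\cong\mathbf W_i(\bF_p)\quad\text{and}\quad A_{2i-1}(\bZ C_p)=0\qquad\text{for }i\ge1.$$
By Land--Tamme, and independently Krause--Nikolaus (see \cite{LT2}), every localizing invariant $E$ satisfies
$$E(\bZ C_p)\simeq E(\bZ)\times_{E(\bF_p[x])}E(\bZ[\zeta_p]),$$
where $\bF_p[x]$ is the formal differential graded algebra on a generator of degree two. Apply this to $E=K(-\otimes\bS[C_\ell])$. By Lemma \ref{maxorder},
$$\cF_n(\bZ C_p[C_\ell])_{(p)}\cong K_{n+1}(\bF_p[C_\ell][x])_{(p)}\qquad\text{for }n\ge1.$$
For a finite field $k$ of characteristic $p$, Bay{\i}nd{\i}r--Moulinos \cite[Theorem 1.2]{BM} showed that the relative $K$-groups of $k[x]\simeq\THH(k)\to k$ are $\mathbf W_i(k)$ in degree $2i+1$, and zero in even degrees. Additively, $\mathbf W_i(k)$ is the sum of $[k:\bF_p]$ copies of $\mathbf W_i(\bF_p)$. So the group above is $\mathbf W_i(\bF_p)^\ell$ for $n=2i$, and zero for odd $n$. The claim follows from Theorem \ref{limit}. Note that the exponent of $\mathbf W_i(\bF_p)$ is the least power of $p$ greater than $i$. \qed
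\end{example}

\begin{example}\label{elementary}
Let $G=(C_p)^k$ with $k\ge2$. We claim that $A_k(\bZ G)\ne0$. Choose a basis $g_1,\dots,g_k$, and put
$$a=tg_2(1-g_1),\qquad b=1+g_1+\dots+g_1^{p-1}.$$
Since $ab=0$, the Dennis--Stein symbol $\langle a,b\rangle\in K_2(\bZ G[t])$ is defined. It vanishes at $t=0$, so we get an element
$$x=\{g_3\}\cdots\{g_k\}\langle a,b\rangle\in\NK_k(\bZ G).$$
The Dennis trace relative to $\bZ[t]$ is a multiplicative map
$$K_*(\bZ G[t])\to\HH_*(\bZ G)[t]=\bigl(\bZ G\otimes H_*(G;\bZ)\bigr)[t],$$
which commutes with the substitutions $t\mapsto t^m$. Write $\partial$ for the differential over $\bZ[t]$. The trace sends the unit $g_i$ to $[g_i]=g_i^{-1}\partial g_i$, and sends $\langle a,b\rangle$ to $\pm(1-ab)^{-1}\partial a\,\partial b$. Now $\partial g_1\,\partial b=0$, and the equation $(1-g_1)b=0$ gives $(1-g_1)\partial b=b\,\partial g_1$. Hence the trace of $x$ is
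$$\pm\,t\cdot bg_2\otimes[g_1][g_2]\cdots[g_k]\ne0 .$$
Keeping only the coefficients of the powers $t^{p^s}$, we obtain a non-zero $\bZ[V]$-linear map from $M_k(\bZ G)=\tau\NK_k(\bZ G)_{(p)}$ to the free $\bF_p[V]$-module $\bigoplus_s\HH_k(\bZ G)\,t^{p^s}$. So $\cO\otimes M_k(\bZ G)\ne0$, as claimed. \qed
\end{example}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{modp} and \eqref{cartier}, $\NK_n(\bZ G)$ is finitely generated over $\bZ[\bN]$ if and only if $M_n(\bZ G)$ is finitely generated over $\bZ[V]$ for every $p$. So (i) follows from Proposition \ref{structure}(ii). The Frobenius homomorphisms make no difference: every word in the $V_m$ and $F_m$ is a multiple of some $V_aF_b$, and for each $x$ only finitely many of the elements $F_bx$ are non-zero.

In (ii), the positive statement follows for $n\le0$ from the vanishing of $\NK_{n-1}(\bZ G)$, and for $n=2$ from Theorem \ref{degreeone}. For $n=1$ there is Grunewald's counterexample $C_2\times C_2$ \cite{Gr}. For $n\ge3$, the group $(C_p)^{n-1}$ is a counterexample by Example \ref{elementary}.

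For (iii), let $p$ be the smallest prime dividing $|G|$, and let $H\subseteq G$ have order $p$. The normalizer $N$ of $H$ centralizes it, because $|G|$ is prime to $p-1$. Since $\NK_*(\bZ)=0$, the double coset formula shows that induction followed by restriction,
$$M_{2i}(\bZ H)\to M_{2i}(\bZ G)\to M_{2i}(\bZ H),$$
is multiplication by $[N:H]$. These maps are defined and $\bZ[V]$-linear, because induction and restriction commute with all $V_m$ and $F_m$ \cite[\S6]{HL}. If $n=2i+1>|G|$, then $i\ge[N:H]$. By Example \ref{cyclic}, the number $[N:H]$ does not annihilate $\cO\otimes M_{2i}(\bZ H)$. Hence $A_{2i}(\bZ G)\ne0$, and (iii) follows from (i).
\end{proof}

\end{document}
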